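\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{{\cal A}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large \bf Exact Archimedes Force on Casimir Apparatus\\ in Thermal Bath}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We compute the Archimedes force exerted by thermal radiation of a free massless scalar field on a Casimir apparatus with Dirichlet boundary conditions. The answer is exact in the temperature, in the shape of the apparatus and in the strength of gravity. It holds in any static metric that allows the weighing box to be lifted without change of shape. The force is an integral over closed Brownian paths touching the apparatus, with a weight that is positive in uniform and Schwarzschild fields. There the force points upwards, grows with the temperature and with the apparatus, and is subadditive. In a weak field it is never less than the classical Archimedes force, and at given volume it is smallest for a ball. For convex bodies the known volume and surface terms are shown to be a lower bound at every temperature, with an explicit error whose leading coefficient is optimal. Above a horizon, the work done against the thermal force on any body is at least that given by the fluid picture of Unruh and Wald.
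\end{abstract}
\end{titlepage}

\section{Introduction}

The law of floating bodies owes its long life to how little it needs to know. A body of volume $V$ in a medium of density $\rho$ loses the weight
\be
\A_{cl}=\rho\, g\, V .
\label{cl}
\ee
The force points upwards, it is larger for a larger body, and the shape is irrelevant. One would like to apply (\ref{cl}) to thermal radiation, for which $\rho=\rho_T\equiv\pi^2T^4/30$ per massless scalar field (we put $\hbar=c=k_B=1$). But radiation consists of waves. A reflecting body changes the energy density outside itself, and this change has no definite sign. None of the three properties can then be taken for granted.

At zero temperature the weight of a Casimir apparatus in a weak field is well understood: Casimir energy gravitates like any other energy \cite{fulling,bimonte,sorge}. The thermal problem was posed by Shevchenko and Shevrin \cite{ss}. They defined the force by weighing two boxes, with and without the apparatus, in a metric with cylindrical symmetry. They evaluated it to first order in $g$ for an apparatus much larger than the thermal wavelength, and found a volume term and a surface term. Further terms can be taken from the high-temperature expansion in static space-times \cite{dk,vass}. That expansion is only asymptotic, requires a smooth boundary, and says nothing about small bodies.

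In strong fields the question arises when a box is lowered towards a black hole. Unruh and Wald \cite{uw} treated the radiation as a fluid. Bekenstein \cite{bek} pointed out that the box is usually smaller than the wavelength, and found a much weaker force from dipole scattering. For a scalar field and a small hard sphere, Okamura \cite{ok} estimated the force to be four times the fluid value.

This letter solves the thermal weighing problem of \cite{ss} for Dirichlet conditions without any expansion, and in a wider class of metrics. The main result is (\ref{main}). Its weak-field limit (\ref{law}) is the law (\ref{cl}) with $V$ replaced by a mean swept volume. Equations (\ref{two}) and (\ref{err}) turn the asymptotic formula of \cite{ss} into two-sided bounds valid at all temperatures.

We use closed Brownian paths, which are a classical tool for heat traces \cite{kac}. In the worldline approach they give Casimir interaction free energies, also at finite temperature \cite{gies,geo}. The new step is to bring the gravitational force itself, to all orders in the field, into a form where each path has a positive weight. Throughout, the metric is fixed, the boundaries are ideal, and we study the temperature-dependent part of the force.

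\section{Archimedes Force}

Consider a static metric
\be
ds^2=-N^2dt^2+h_{ij}\,dx^idx^j ,
\label{metric}
\ee
and let $\nabla$ and $dV$ refer to $h_{ij}$. As in \cite{ss} we compare two identical boxes. Each occupies a bounded open region $\Omega$, near whose closure $N>0$ and $h_{ij}$ are smooth. Box 1 contains only radiation. Box 2 also contains the apparatus, which is an arbitrary compact set $K\subset\Omega$. It may have edges, cavities, thin sheets and several components. The field lives in $\Omega_1=\Omega$ or $\Omega_2=\Omega\setminus K$ and vanishes on the boundary.

Let supports hold a box at rest with force density ${\cal F}^i$. The energy density $\rho$ and the stresses $T^{ij}$ of the box with all its contents obey
\be
\nabla_j(NT^{ij})+\rho\,\nabla^iN=N{\cal F}^i .
\ee
A lift of the box is described by a vector field $X$. The weight is the redshifted work of the supports per unit lift. Contracting with $X_i$ and integrating by parts, we get
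\be
f\equiv\int dV\,N{\cal F}^iX_i=\int dV\,N\left(a\rho-T^{ij}\nabla_iX_j\right),\qquad a=X^i\nabla_i\ln N .
\label{weigh}
\ee
This is the principle of virtual work, and it needs no symmetry (see \cite{bimonte} for the redshifted balance of forces in a weak field). From now on we assume that the lift preserves shapes,
\be
\nabla_iX_j+\nabla_jX_i=2\sigma h_{ij},
\label{ck}
\ee
with some function $\sigma$. For the metrics of \cite{ss} the unit vertical vector satisfies (\ref{ck}) with $\sigma=0$. The stresses then drop out, and (\ref{weigh}) gives the force formula of that paper. Solutions of (\ref{ck}) also exist whenever $h_{ij}$ is conformally flat, in particular for spherical symmetry. If $\sigma\neq0$, the weight includes work of compression, and stresses in the material contribute to it separately from the radiation.

The modes of a massless minimally coupled field in box $k=1,2$ solve
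\be
H_ku_j\equiv-N\nabla_i(N\nabla^iu_j)=\omega_j^2u_j,\qquad \int\frac{dV}{N}\,u_j^2=1,
\label{modes}
\ee
with real $u_j$ in the Sobolev space $H^1_0(\Omega_k)$. In equilibrium they have occupation numbers $n(\omega)=(e^{\beta\omega}-1)^{-1}$, where $T=1/\beta$ is the temperature at $N=1$. The vacuum part of the energy-momentum tensor does not depend on $T$, and we count it in the weight of the cold apparatus. For the field,
$$
\rho=\frac12\left(\frac{\dot\phi^2}{N^2}+|\nabla\phi|^2\right),\qquad T^i_{\ i}=\frac32\frac{\dot\phi^2}{N^2}-\frac12|\nabla\phi|^2 .
$$
Thermal radiation therefore contributes to (\ref{weigh}) the amount
\be
f_k=\sum_j\frac{n(\omega_j)}{2\omega_j}\int dV\left[(a-3\sigma)\frac{\omega_j^2u_j^2}{N}+(a+\sigma)N|\nabla u_j|^2\right].
\label{fk}
\ee
The sum converges absolutely and needs no renormalization. We define the Archimedes force as the loss of weight, $\A=f_1-f_2$.

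The gradient terms in the two boxes cannot be compared point by point, so we eliminate them. Multiply (\ref{modes}) by $\chi u_j/N$ with smooth $\chi$ and integrate by parts twice:
$$
\int dV\,\chi N|\nabla u_j|^2=\omega_j^2\int\frac{dV}{N}\,\chi u_j^2+\frac12\int dV\,u_j^2\,\nabla_i(N\nabla^i\chi).
$$
Since $u_j\in H^1_0$, there are no boundary terms, however irregular $K$ may be. With $\chi=a+\sigma$ this gives
\be
f_k=\sum_jn(\omega_j)\int\frac{dV}{N}\left[(a-\sigma)\,\omega_j+\frac{N^2q}{4\omega_j}\right]u_j^2,\qquad
q=\frac1N\nabla_i\big(N\nabla^i(a+\sigma)\big).
\label{fk2}
\ee

Next we write both functions of $\omega$ in (\ref{fk2}) as proper-time integrals. Take the identity
$$
\frac{e^{-t\omega}}{\omega}=\int_0^\infty\frac{ds}{\sqrt{\pi s}}\,e^{-t^2/4s-s\omega^2}
$$
and its second derivative in $t$, and sum over $t=\beta,2\beta,\dots$ The result is
\be
\frac{n(\omega)}{\omega}=\int_0^\infty ds\,w_0(s)\,e^{-s\omega^2},\qquad \omega\,n(\omega)=\int_0^\infty ds\,w_1(s)\,e^{-s\omega^2},
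\label{lap}
\ee
where, with $y=\beta^2/4s$,
\be
w_0=\frac1{\sqrt{\pi s}}\sum_{j\ge1}e^{-j^2y},\qquad w_1=\frac{Q(y)}{4\sqrt\pi\,s^{3/2}},\qquad Q(y)=2\sum_{j\ge1}(2j^2y-1)e^{-j^2y}.
\label{w}
\ee
The weight $w_0$ is clearly positive and increases with $T$. The same holds for $w_1$. Indeed, for $y\ge3/2$ every term of $Q$ is positive and decreasing. Poisson summation gives the second form
$$
Q(y)=1-4\pi^{5/2}y^{-3/2}\sum_{j\ge1}j^2e^{-\pi^2j^2/y},
$$
in which every subtracted term increases for $y\le2\pi^2/3$. The two ranges overlap, so $Q$ decreases from 1 to 0 on the half-line. This function is known in probability as the tail of Kuiper's distribution \cite{bpy}.

Inserting (\ref{lap}) into (\ref{fk2}) produces the diagonal heat kernels
$$
p_k(s,x)=\sum_je^{-s\omega_j^2}u_j(x)^2 ,
$$
with $p_2=0$ on $K$. By the Feynman--Kac formula, $p_k(s,x)$ is the total weight of the diffusion paths that start at $x$, return after time $s$, and stay in $\Omega_k$. Let $P_{s,x}(K)$ be the probability that such a closed path in the empty box meets $K$. Then $p_1-p_2=p_1P_{s,x}(K)$, and we arrive at the main result:
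\be
\boxed{\ \A(K,T)=\int_\Omega\frac{dV}{N}\int_0^\infty ds\left[(a-\sigma)\,w_1(s)+\frac{N^2q}{4}\,w_0(s)\right]p_1(s,x)\,P_{s,x}(K)\ }
\label{main}
\ee
It holds for every compact $K\subset\Omega$, every $T>0$, and every metric (\ref{metric}) with a lift (\ref{ck}).

\section{Discussion and applications}

The apparatus enters (\ref{main}) only through the probability of being hit, and the temperature only through $w_0$ and $w_1$. Suppose that everywhere in the box
\be
a\ge\sigma,\qquad q\ge0 .
\label{cond}
\ee
Then every path has non-negative weight, and four properties follow.
\begin{enumerate}
\item The force is directed upwards and grows with the apparatus: $0\le\A(K)\le\A(K')$ for $K\subset K'$.
\item It is a non-decreasing function of $T$.
\item It is strongly subadditive: $\A(K\cup K')+\A(K\cap K')\le\A(K)+\A(K')$. This inequality holds path by path, because a path that meets $K\cap K'$ meets both sets. In particular, two bodies weighed together never lose more weight than when weighed separately.
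\item It is at least the part of (\ref{main}) with $x\in K$, where $P_{s,x}(K)=1$. This part involves only the radiation of the empty box in the region that the apparatus displaces.
\end{enumerate}
To first order in the field, the first property is just the monotonicity of Dirichlet eigenvalues. Beyond that order the force (\ref{fk}) depends on the eigenfunctions too, and (\ref{main}) is needed.

In empty space the conditions (\ref{cond}) have a simple meaning. Let $\nu=\ln N$, and let $\kappa=|\nabla\nu|$ be the local free-fall acceleration. The vacuum Einstein equations give $\Delta\nu=-\kappa^2$ and make the scalar curvature of $h_{ij}$ vanish. Since (\ref{ck}) changes a vanishing scalar curvature by $-4\Delta\sigma$, we have $\Delta\sigma=0$. Equation (\ref{ck}) also implies
$$
\Delta a=X\cdot\nabla\Delta\nu+2\sigma\Delta\nu-\nabla\sigma\cdot\nabla\nu,\qquad
\nabla\nu\cdot\nabla a=\tfrac12X\cdot\nabla\kappa^2+\sigma\kappa^2 .
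$$
Adding the terms of $q$, we find
\be
q=-\tfrac12X\cdot\nabla\kappa^2-\sigma\kappa^2 .
\ee
So (\ref{cond}) holds if the lift raises the potential, weakens the field, and does not expand the box.

An example is the Schwarzschild metric in isotropic coordinates, with $h_{ij}=(1+r_h/r)^4\delta_{ij}$ and $N=(r-r_h)/(r+r_h)$. A lift which is rigid on the sphere $r=r_0$ is
$$
X=\partial_z+\frac{r_h}{r_0^3}\left(2z\,x^i\partial_i-r^2\partial_z\right),\qquad
\sigma=-\frac{2r_hz}{r^2(r+r_h)}\left(1-\frac{r^3}{r_0^3}\right).
$$
For $z>0$ it points outwards, while $N$ increases and $\kappa$ decreases with $r$. The four properties therefore hold for any box hanging in the region $z>0$, $r_h<r<r_0$, however close to the horizon.

For a uniform field of any strength we have $N=1+gz$, $h_{ij}=\delta_{ij}$ and $X=\partial_z$. Then $\sigma=0$, $a=g/N$, $q=g^3/N^3$, and
\be
\A=g\int_\Omega\frac{dV}{N^2}\int_0^\infty ds\left[w_1+\frac{g^2}{4}w_0\right]p_1(s,x)\,P_{s,x}(K).
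\label{unif}
\ee
Here the fourth property can be made explicit. The optical metric $\delta_{ij}/N^2$ is hyperbolic space of curvature $-g^2$. The substitution $\tilde u=Nu$ turns $H_k$ into $-\tilde\Delta-g^2$, where $\tilde\Delta$ is the optical Laplacian. In an optical ball of radius $R$ the normalized radial modes are
\be
\tilde u_j=\frac{g\sin k_jr}{\sqrt{2\pi R}\,\sinh gr},\qquad\omega_j=k_j=\frac{\pi j}{R},
\label{rad}
\ee
and all other modes vanish at the centre. Let $R=R(x)$ be the optical distance from $x$ to the walls. Keeping in (\ref{unif}) only the paths that start in $K$ and stay in this ball, we obtain
\be
\A\ge g\int_K\frac{dV}{N^4}\;\frac1{2\pi R}\sum_{j\ge1}\frac{k_j^3+g^2k_j/4}{e^{\beta k_j}-1}
\ \xrightarrow[\,RT\to\infty\,]{}\ g\int_K\frac{dV}{N^4}\left(\frac{\pi^2T^4}{30}+\frac{g^2T^2}{48}\right).
\ee
The first term on the right is the hydrostatic force of radiation at the local temperature $T/N$. The second adds to it.

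\medskip

We now turn to the regime of \cite{ss}: first order in $g$, followed by the limit of a large box. In (\ref{fk}) both $\omega_j^2u_j^2/N$ and $N|\nabla u_j|^2$ integrate to $\omega_j^2$. Hence $f_k=gU_k$ to first order, where $U_k=\sum_j\omega_jn(\omega_j)$ is the thermal energy in flat space. The closed paths become $x+\Gamma_s$, where $\Gamma_s$ is the trace of a Brownian bridge $\gamma(t)$ with generator $\Delta$ and $\gamma(0)=\gamma(s)=0$.

Such a path meets $K$ exactly when $x\in K-\Gamma_s$, and $-\Gamma_s$ is distributed like $\Gamma_s$. Denote volume by $|\cdot|$ and the average over bridges by $\langle\cdot\rangle$. As the box grows, $\int dV\,(p_1-p_2)$ increases to $(4\pi s)^{-3/2}v_K(s)$, where
$$
v_K(s)=\langle\,|K+\Gamma_s|\,\rangle
$$
is the mean volume swept by the apparatus when it is carried along the path. Monotone convergence gives
\be
\boxed{\ \A=g\,{\cal M}[v_K],\qquad {\cal M}[v]\equiv\int_0^\infty\frac{ds}{32\pi^2s^3}\,Q\!\left(\frac{\beta^2}{4s}\right)v(s)\ }
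\label{law}
\ee
Termwise integration shows that $\int_0^\infty y^{\alpha-1}Q\,dy=2(2\alpha-1)\Gamma(\alpha)\zeta(2\alpha)$ for $\alpha>1/2$, and the value at $\alpha=1/2$ follows by continuity. Thus
\be
{\cal M}[1]=\rho_T,\quad{\cal M}[s^{1/2}]=\frac{\zeta(3)T^3}{2\pi^{3/2}},\quad{\cal M}[s]=\frac{T^2}{24},\quad{\cal M}[s^{3/2}]=\frac{T}{8\pi^{3/2}} .
\label{mom}
\ee
So ${\cal M}/\rho_T$ is an average with a probability distribution independent of $K$. In other words, (\ref{cl}) becomes exact once $V$ is replaced by the mean swept volume. Since $K+\Gamma_s$ contains $K$,
\be
\A\ge\rho_T\,gV
\label{geq}
\ee
for every shape and temperature.

To find the shape with the least force we use the reflection method of Burchard and Schmuckenschl\"ager \cite{bs}. Related inequalities are known for interior heat traces \cite{lut} and for open paths \cite{ps}. Replace $\Gamma_s$ by its points at $m$ equally spaced times. The mean swept volume becomes
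$$
J_m(K)=(4\pi s)^{3/2}\int d^{3m}x\,\prod_{i=1}^mp(x_i-x_{i+1})\Big[1-\prod_{i=1}^m\theta(x_i)\Big].
$$
Here $x_{m+1}=x_1$, $p$ is the free heat kernel at time $s/m$, and $\theta$ is the indicator of the complement of $K$.

Fix a plane, with reflection $x\mapsto\bar x$. Restrict all $x_i$ to one side and sum over the $2^m$ reflected configurations. The subtracted term becomes the trace of a product of $2\times2$ matrices. In the basis of even and odd functions these are
$$
\begin{pmatrix}p_i+\bar p_i&0\\0&p_i-\bar p_i\end{pmatrix}
\qquad\mbox{and}\qquad
\frac12\begin{pmatrix}\theta_i+\bar\theta_i&\theta_i-\bar\theta_i\\ \theta_i-\bar\theta_i&\theta_i+\bar\theta_i\end{pmatrix},
$$
where $p_i=p(x_i-x_{i+1})\ge\bar p_i=p(x_i-\bar x_{i+1})$, $\theta_i=\theta(x_i)$ and $\bar\theta_i=\theta(\bar x_i)$. Only the entries $\theta_i-\bar\theta_i$ can be negative, so replacing them by their moduli cannot lower the trace. This replacement is called polarization: each point of $K$ on the chosen side moves to its mirror image if that place is free. Hence polarization does not increase $J_m$.

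For any set of finite volume, a suitable sequence of polarizations converges in $L^1$ to a ball $B$ of the same volume \cite{vs}. Also, $|J_m(K)-J_m(K')|$ is at most $m$ times the volume of the symmetric difference. Therefore $v_K\ge J_m(K)\ge J_m(B)$. As $m$ runs through the powers of 2, $J_m(B)$ increases to $v_B$. By (\ref{law}),
\be
\A(K,T)\ge\A(B,T)\qquad\mbox{whenever }|K|=|B| .
\ee
Of all bodies of given volume, the ball loses the least weight.

For a convex body the swept volume can be bounded from both sides. Let $S$ be its surface area and $M$ its integrated mean curvature. In general $M$ is $2\pi$ times the mean width, so that $M=4\pi b$ for a ball of radius $b$. For a unit vector ${\bf n}$ put $\eta({\bf n})=\max_t{\bf n}\cdot\gamma(t)$. By the reflection principle, $\eta$ exceeds $c$ with probability $e^{-c^2/s}$. Thus $\langle\eta\rangle=\sqrt{\pi s}/2$ and $\langle\eta^2\rangle=s$.

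Let $K$ first be a polyhedron whose faces have areas $S_i$ and outer normals ${\bf n}_i$. For each $c\in(0,\eta({\bf n}_i)]$, translate the open $i$-th face by $\gamma(t)$, where $t$ is the first time at which ${\bf n}_i\cdot\gamma=c$. These parallel slices lie in $K+\Gamma_s$ and fill a volume $S_i\eta({\bf n}_i)$. By convexity, $t$ is the first time at which the moving body covers any given point of the slice. That point thus determines $t$, and hence the face, so slices of different faces are disjoint. They are also disjoint from $K$. Therefore
$$
|K+\Gamma_s|\ge V+I,\qquad I=\sum_iS_i\,\eta({\bf n}_i).
$$
Averaging gives $v_K\ge V+\frac12\sqrt{\pi s}\,S$. Approximation by inscribed polyhedra extends this to all convex bodies.

For the upper bound we replace $\Gamma_s$ by its convex hull $L$, whose distribution is isotropic. (For open paths and short times, convex hulls are used in \cite{kl}.) By the principal kinematic formula \cite{sch}, the average of $|K+L|$ over rotations of $L$ is $V+V_L+(SM_L+MS_L)/4\pi$. The hull of a standard $d$-dimensional Brownian bridge has mean volume $b_db_{d+1}/\big(2(2\pi)^{d/2}\big)$, where $b_d$ is the volume of the unit $d$-ball \cite{kz}. Our bridge is the standard one scaled by $\sqrt{2s}$, and $S_L$ is four times the mean projected area. The cases $d=1,2,3$ then give
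$$
\langle M_L\rangle=2\pi\sqrt{\pi s},\qquad\langle S_L\rangle=\frac{8\pi s}{3},\qquad\langle V_L\rangle=\frac{(\pi s)^{3/2}}{3}.
$$
Altogether,
$$
0\le v_K(s)-V-\tfrac12\sqrt{\pi s}\,S\le\tfrac23Ms+\tfrac13(\pi s)^{3/2}.
$$
Since the weight in (\ref{law}) is positive, we may integrate this inequality. With (\ref{mom}) we find, for every convex body and every temperature,
\be
\boxed{\ 0\le\frac{\A}{g}-\frac{\pi^2}{30}VT^4-\frac{\zeta(3)}{4\pi}ST^3\le\frac{MT^2}{36}+\frac{T}{24}\ }
\label{two}
\ee
For smooth $K$ the third term of the heat kernel expansion \cite{vass} of $v_K$ is exactly $\frac23Ms$, so $1/36$ cannot be lowered. Nor can the zero on the left be replaced by a positive multiple of $MT^2$. Indeed, when $K$ shrinks to a segment, which Brownian paths do not hit, $\A$ tends to zero while $M$ does not.

The apparatus of \cite{ss} is a thin shell with temperature $T_{in}$ inside and $T_{out}$ outside, so we also need the energy in a convex cavity. Uniform bounds on the corresponding heat trace go back to van den Berg \cite{vdb} (see \cite{fl} for the Neumann case). We derive the version with the constants we need.

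Let $K_t=\{x:\,x+tL\subset K\}$. By (\ref{lap}) the energy inside is ${\cal M}[\langle|K_1|\rangle]$. For a polyhedron, $K_t$ is obtained by moving each face inwards by $t\eta({\bf n}_i)$. As long as $|K_t|>0$, the rate $-d|K_t|/dt$ equals three times the mixed volume $V(K_t,K_t,L)$. This rate is $I$ at $t=0$, and at most $I$ afterwards, because mixed volumes are monotone. Moreover, $|K_t|^{1/3}$ is concave in this range by the Brunn--Minkowski inequality \cite{sch}. Hence
$$
V-I\le|K_1|\le V\left(1-\frac{I}{3V}\right)_+^3\le V-I+\frac{I^2}{3V}.
$$
The Schwarz inequality gives $\langle I^2\rangle\le S^2s$. The averaged bounds extend to all convex bodies by approximation with polyhedra from inside and outside. Let $m_0g$ be the weight of the shell at zero temperature. Using (\ref{two}) for the outside, its weight in the bath is
\be
f=m_0g+g\left[\frac{\pi^2}{30}\left(T_{in}^4-T_{out}^4\right)V-\frac{\zeta(3)}{4\pi}\left(T_{in}^3+T_{out}^3\right)S+{\cal R}\right],
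\label{shell}
\ee
where
\be
-\frac{MT_{out}^2}{36}-\frac{T_{out}}{24}\le{\cal R}\le\frac{S^2T_{in}^2}{72\,V}.
\label{err}
\ee
Without ${\cal R}$, equation (\ref{shell}) is the Dirichlet result of \cite{ss}. The bound (\ref{err}) holds at all temperatures, and edges and corners are allowed.

At low temperature neither volume nor area controls the force. Let $C$ be the electrostatic capacity of $K$, normalized so that $C=b$ for a ball. For any compact $K$ it is known that $v_K(s)/s\to4\pi C$ as $s\to\infty$ \cite{mcg}. In particular $v_K\le\mbox{const}\cdot(1+s)$. Rescaling $s$ by $\beta^2$ in (\ref{law}) and using dominated convergence, we get
\be
\A=\frac{\pi}{6}\,g\,C\,T^2+o(T^2),\qquad T\to0 .
\ee
For a small body this exceeds both terms of the high-temperature formula by an unbounded factor.

The Dirichlet condition is essential for these results. Let a smooth solid body carry the Neumann condition instead, inside a cubic Dirichlet box. We adapt an argument of Kr\"oger \cite{kr}. The function $\epsilon(\lambda)=\sqrt\lambda\,n(\sqrt\lambda)$ is convex because $w_1>0$. Let $e_j$ be the modes of the empty box, with eigenvalues $\lambda_j$. Their restrictions to $\Omega_2$ resolve the identity and are admissible trial functions for $H_2$. Bounding $\epsilon$ below by its tangent at $\lambda_j$, we have
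$$
U_2=\sum_j\big(e_j,\epsilon(H_2)e_j\big)\ge\sum_j\int_{\Omega_2}dV\left[\epsilon(\lambda_j)e_j^2+\epsilon'(\lambda_j)\left(|\nabla e_j|^2-\lambda_je_j^2\right)\right].
$$
The same expression integrated over $\Omega$ equals $U_1$. So $U_1-U_2$ is at most its integral over $K$. As the cube grows, the sum becomes an integral over plane waves, for which the term with $\epsilon'$ vanishes. The inequality (\ref{geq}) is thus reversed:
\be
\A_{Neumann}\le\rho_T\,gV\le\A_{Dirichlet}.
\ee
Even the direction of the force can change. For a Neumann ball the leading phase shifts are $\delta_0=-(\omega b)^3/3$ and $\delta_1=(\omega b)^3/6$. The standard formula $U_2-U_1=\pi^{-1}\sum_\ell(2\ell+1)\int\omega\, n(\omega)\,d\delta_\ell$ then gives $\A\simeq-\frac34\rho_T\,gV$ for $bT\ll1$.

\medskip

Finally we return to Dirichlet conditions and to the uniform field of arbitrary strength. We remove the box, let radiation fill the whole region $N=1+gz>0$ above the horizon, and move the apparatus alone. For $T=g/2\pi$ this is the near-horizon setting of \cite{uw,bek,ok}. The potential of the thermal force is the change that $K$ causes in the free energy $T\sum_j\ln(1-e^{-\beta\omega_j})$. In the same way as (\ref{lap}), one finds
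\be
F(K)=\int_0^\infty\frac{ds}{2s}\,w_0(s)\,Z_K(s),\qquad Z_K(s)=\int\frac{dV}{N}\,p_1(s,x)\,P_{s,x}(K).
\ee
The limit of an infinite box is again monotone. In this limit the heat kernel with respect to the optical volume $dV/N^3$, at optical distance $r$, is
$$
(4\pi s)^{-3/2}\,\frac{gr}{\sinh gr}\,e^{-r^2/4s}.
$$

To see that $F$ is finite, cut a closed path into $\lceil s\rceil+1$ arcs of equal duration. If the path meets $K$, so does one of the arcs, and by cyclic symmetry all arcs contribute equally. The kernel for the rest of the path is at most $(2\pi s)^{-3/2}$. The probability of reaching $K$ within unit time has Gaussian decay, so its integral over starting points is finite. Hence $Z_K\le\mbox{const}\cdot(1+s)s^{-3/2}$, which suffices because $w_0\le T$ and $w_0$ vanishes exponentially as $s\to0$.

When the body is raised to infinity its optical size tends to zero. Paths do not hit points, so $F\to0$ by dominated convergence. Thus $F(K)$ is the work done against the thermal force in lowering the body from infinity. Keeping only $x\in K$ in $Z_K$, we obtain
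\be
F(K)\ge\int_KdV\,N\,\frac{\pi^2}{90}\left(\frac TN\right)^4 .
\label{uwb}
\ee
The right-hand side is the integral of the redshifted pressure, which is the work in the fluid picture \cite{uw}. The bound holds for every shape and size.

Suppose that $K$ is star-shaped about a point $x_0$ at distance $l$ from the horizon. Raise it by $\delta$, and then contract space by the factor $l/(l+\delta)$ about the point of the horizon below $x_0$. This contraction is an optical isometry, so it preserves $F$, and it maps the raised body into $K$. Hence $F$ does not increase with height, and the force is directed upwards at every height.

A ball of radius $b$ centred at distance $l$ is an optical ball of radius $\varrho=(2g)^{-1}\ln[(l+b)/(l-b)]$. In a concentric box of optical radius $R$, its $s$-wave frequencies are $\pi j/(R-\varrho)$, as in (\ref{rad}). For $R\to\infty$ they contribute $\varrho/\sqrt{4\pi s}$ to $Z_K$, and so $\pi T^2\varrho/6$ to $F$. The contribution of each higher partial wave is non-decreasing in $\varrho$, by the monotonicity of Dirichlet eigenvalues. Therefore
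\be
-\frac{\partial F}{\partial l}\ge\frac{\pi T^2}{6g}\,\frac{b}{l^2-b^2}.
\label{ball}
\ee
For $T=g/2\pi$ and $b\ll l$, the right-hand side is $15\,(l/b)^2$ times the fluid force $gb^3/(360\pi l^4)$. The enhancement is thus unbounded, in contrast with the factor 4 estimated in \cite{ok}. That estimate uses the cross-section, which is quadratic in the scattering length $b$, whereas (\ref{ball}) is linear in it.

\section{Conclusions}

The thermal Archimedes force on a Dirichlet apparatus is given exactly by (\ref{main}). In uniform and Schwarzschild fields it keeps two properties of the classical law at all temperatures: it points upwards, and it grows with the body. Independence of shape is lost. In a weak field it is replaced by the swept-volume law (\ref{law}), by the minimality of the ball, and by the bounds (\ref{two}) and (\ref{err}). Above a horizon, the fluid picture gives the lower bound (\ref{uwb}) on the work for any body.

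Some questions remain open. For an apparatus that moves alone above a horizon, we have proved that the force is upward at every height only for star-shaped bodies. We have not treated the dependence of the vacuum self-energy on acceleration, which a test of the generalized second law would require. The Neumann example also shows that the electromagnetic case needs a separate analysis.

\end{document}
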